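\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\kmin}{k_{\min}}
\newcommand{\kmax}{k_{\max}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[The zero--infinity law for Patterson--Sullivan measures]{A short proof of the zero--infinity law for Hausdorff and packing measures of Patterson--Sullivan measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simmons ('16) proved a series test which decides, for a geometrically finite Kleinian group with cusps and a sufficiently regular gauge function, whether the Hausdorff and packing measures of the Patterson--Sullivan measure are zero or infinite. We derive the test directly from the global measure formula. An elementary argument with disjoint balls takes the place of the Khinchin-type theorem used by Simmons, and no regularity of the gauge function is needed.
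\end{abstract}
\maketitle

\section{Introduction}

Throughout, $G$ is a nonelementary geometrically finite discrete group of isometries of the Poincar\'e ball $\B^d$, $d\geq 2$, and $G$ has at least one cusp. We write $\Lambda$ for its limit set, $\delta$ for its Poincar\'e exponent, $\mu$ for its Patterson--Sullivan probability measure, and $\kmin\leq\kmax$ for the extreme ranks of its cusps. Sullivan \cite{Sullivan_entropy} identified $\mu$, up to a constant factor, with the $\delta$-dimensional Hausdorff measure on $\Lambda$ when $\delta\geq\kmax$, and with the $\delta$-dimensional packing measure when $\delta\leq\kmin$.

In the remaining range one may hope for a similar description using a gauge function other than $r^\delta$. Sullivan \cite{Sullivan_spheres} outlined an argument that there is none, whereas Stratmann \cite{Stratmann} later proposed a candidate gauge. Simmons \cite{Simmons}, who recounts this history, decided the matter in Sullivan's favour. He proved the following theorem under the additional hypothesis that $\Psi$ is eventually monotonic and differentiable and that $\Psi'$ has a limit at infinity. Our aim is to give a simpler proof, which also makes that hypothesis unnecessary. The notation is recalled in \S\ref{subsectiondensity}.

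\begin{theorem}
\label{theoremmain}
Let $\psi$ be any Hausdorff gauge function, and define $\Psi$ by $\psi(e^{-t}) = e^{-\delta t + \Psi(t)}$.
\begin{itemize}
\item[(i)] Suppose that $\delta<\kmax$. Then $\HH^\psi(\mu) = 0$ if the series
\begin{equation}
\label{seriesH}
\sum_{n=1}^\infty \exp\left(-\frac{2\delta-\kmax}{\kmax-\delta}\Psi(n)\right)
\end{equation}
diverges, and $\HH^\psi(\mu)=\infty$ if it converges.
\item[(ii)] Suppose that $\delta>\kmin$. Then $\PP^\psi(\mu) = \infty$ if the series
\begin{equation}
\label{seriesP}
\sum_{n=1}^\infty \exp\left(\frac{2\delta-\kmin}{\delta-\kmin}\Psi(n)\right)
\end{equation}
diverges, and $\PP^\psi(\mu)=0$ if it converges.
\end{itemize}
\end{theorem}

\begin{example}
As computed in \cite{Simmons}, for Stratmann's candidate the $n$th term of \eqref{seriesH} is $1/(n\log\log n)$, so that $\HH^\psi(\mu)=0$.
\end{example}

\begin{remark}
The proof in \cite{Simmons} has three inputs: the Rogers--Taylor--Tricot density theorem, the global measure formula, and the Khinchin-type theorem of Stratmann and Velani \cite[Theorem 4]{SV}. To apply the third, one optimizes the density along each cusp excursion, inverts an auxiliary function, and transforms the resulting series back. These steps are the source of the hypothesis on $\Psi$. We follow \cite{Simmons} in using the first two inputs, but we need neither the third nor the steps that lead to it.

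Instead we look at geodesic rays at integer times. The convergence case is then the easy half of the Borel--Cantelli lemma. In the divergence case, the set $E$ of exceptional directions is surrounded by holes centered at parabolic points. The one-line inequality \eqref{whitney} shows that these holes are disjoint, so their total measure is at most $1$. If $E$ had positive measure, this total would dominate the divergent series. No quasi-independence estimate, mixing or ergodicity enters this argument.
\end{remark}

\begin{remark}
The idea of extracting Borel--Cantelli statements from the disjointness of horoballs is Sullivan's \cite{Sullivan_spheres}; he used it to obtain quasi-independence. Lemmas \ref{lemmatail} and \ref{lemmacover} are variants of known estimates. The balls appearing in them come from the Dirichlet-type theorem of \cite{SV} (see also \cite{BrayTiozzo}), and the analogue of Lemma \ref{lemmatail} for the Bowen--Margulis--Sullivan measure can be found in \cite{KelmerOh}. For lattices, Borel--Cantelli laws for cusp excursions were obtained from exponential mixing in \cite{KleinbockMargulis}. Our holes are chosen as in a Whitney decomposition, and adding up their measures is a device familiar from the study of porous sets; see \cite{KoivusaloWard} for porosity in Diophantine approximation.
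\end{remark}

\begin{corollary}
If $\kmin<\delta<\kmax$, then there is no Hausdorff gauge function $\psi$ for which $\mu$ is proportional to the restriction of $\HH^\psi$ or of $\PP^\psi$ to $\Lambda$.
\end{corollary}
\begin{proof}
If one of these restrictions were $c\mu$ with $0<c<\infty$, then $\HH^\psi(\mu)$ or $\PP^\psi(\mu)$ would equal $c$.
\end{proof}

{\bf Convention.} We write $A\lesssim B$ if $A\leq CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Constants depend only on $G$ and its horoballs unless we say otherwise. Balls $B(x,r)$ are closed and Euclidean, $\|\cdot\|$ is the Euclidean norm, and $\dist$ is the hyperbolic distance.

\section{Preliminaries}

The one substantial result that we quote is the global measure formula. Lemmas \ref{lemmadensity} and \ref{lemmahoroballs} are classical, and their short proofs are given in Section \ref{sectionauxiliary}.

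\subsection{The density theorem}
\label{subsectiondensity}
By a \emph{Hausdorff gauge function} we mean a continuous increasing function $\psi$ on $[0,\infty)$ that vanishes only at $0$. For $A\subset\R^d$, the Hausdorff measure $\HH^\psi(A)$ is the limit as $\epsilon\to0$ of the infimum of $\sum_i\psi(\diam U_i)$ over countable covers of $A$ by sets of diameter at most $\epsilon$. The premeasure $\widetilde\PP^\psi(A)$ is the limit of the supremum of $\sum_i\psi(\diam B_i)$ over disjoint families of balls centered in $A$ and of diameter at most $\epsilon$. The packing measure $\PP^\psi(A)$ is the infimum of $\sum_i\widetilde\PP^\psi(A_i)$ over countable covers of $A$. Finally, $\HH^\psi(\mu)$ and $\PP^\psi(\mu)$ are the infima of $\HH^\psi(A)$ and $\PP^\psi(A)$ over sets $A$ of full $\mu$-measure.

We use the density theorem of Rogers--Taylor \cite{RogersTaylor} and Taylor--Tricot \cite{TaylorTricot} in the following form. It relies on the fact, recalled below, that $\mu$ is \emph{doubling}: $\mu(B(\eta,2r))\lesssim\mu(B(\eta,r))$ for all $\eta\in\Lambda$ and $r>0$.

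\begin{lemma}
\label{lemmadensity}
Put $q_n(\eta) = \mu(B(\eta,e^{-n}))/\psi(e^{-n})$.
\begin{itemize}
\item[(a)] If $q_n\to0$ almost everywhere, then $\HH^\psi(\mu)=\infty$.
\item[(b)] If $\limsup q_n=\infty$ almost everywhere, then $\HH^\psi(\mu)=0$.
\item[(c)] If $q_n\to\infty$ almost everywhere, then $\PP^\psi(\mu)=0$.
\item[(d)] If $\liminf q_n=0$ almost everywhere, then $\PP^\psi(\mu)=\infty$.
\end{itemize}
\end{lemma}

\subsection{Geometrically finite groups}
Let $P$ be the set of parabolic fixed points of $G$, and let $P_j$ consist of those of rank $j$. For every cusp rank $j$, Beardon's inequality \cite{Beardon} (see also \cite{SV}) says that
\[
\Delta_j := 2\delta-j>0.
\]
Fix a $G$-invariant family of disjoint open horoballs $(H_\xi)_{\xi\in P}$, where $H_\xi$ is centered at $\xi$ and its closure does not contain $0$. Let $\beta_\xi(x)$ be the signed hyperbolic distance from $x$ to $\partial H_\xi$, counted positively inside $H_\xi$, and put
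\[
r_\xi = e^{\beta_\xi(0)} = e^{-\dist(0,H_\xi)}.
\]
If $x\in H_\xi$ with $\xi\in P_j$, set $k(x)=j$ and $b(x)=\beta_\xi(x)$. Outside the horoballs set $k(x)=b(x)=0$. For $\eta\in\partial\B^d$ and $t\geq0$, let $\eta_t=\tanh(t/2)\eta$ be the point reached at time $t$ on the geodesic ray from $0$ to $\eta$.

Geometrical finiteness implies that for each $h\geq 0$, the part of the convex hull of $\Lambda$ where $b\leq h$ is compact modulo $G$ \cite{Bowditch}. Rays from $0$ to $\Lambda$ stay a bounded distance from this hull, so
\begin{equation}
\label{cocompact}
\sup\{\dist(\eta_t,G(0)) : \eta\in\Lambda,\ t\geq0,\ b(\eta_t)\leq h\}<\infty.
\end{equation}

\begin{lemma}
\label{lemmahoroballs}
Let $\xi,\xi'\in P$ be distinct, and let $\eta\in\partial\B^d$, $t\geq0$ and $h\in\R$.
\begin{itemize}
\item[(H1)] $\|\xi-\xi'\|\geq 2\sqrt{r_\xi r_{\xi'}}$.
\item[(H2)] If $\beta_\xi(\eta_t)\geq h$, then $r_\xi\geq e^{h-t}$ and $\|\eta-\xi\|\leq 2\sqrt{r_\xi e^{-h-t}}$.
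\item[(H3)] If $\|\eta-\xi\|\leq e^{-t}$, then $\beta_\xi(\eta_t)\geq\log(r_\xi e^t/2)$.
\end{itemize}
\end{lemma}

\subsubsection{The global measure formula}

\begin{theorem}[{Stratmann--Velani \cite[Theorem 2]{SV}}]
\label{theoremglobal}
Uniformly in $\eta\in\Lambda$ and $t>0$,
\[
\mu(B(\eta,e^{-t}))\asymp \exp\big(-\delta t+(k(\eta_t)-\delta)\,b(\eta_t)\big).
\]
\end{theorem}

The function $(k-\delta)b$ is Lipschitz on $\B^d$, so $\mu$ is doubling. Moreover, for each $L\geq1$ we have
\begin{equation}
\label{scaling}
\mu(B(\xi,\rho))\asymp r_\xi^\delta\,(\rho/r_\xi)^{\Delta_j}\qquad(\xi\in P_j,\ 0<\rho\leq Lr_\xi),
\end{equation}
with constants depending on $L$. For $\rho=e^{-t}\leq r_\xi$ this is the case $\eta=\xi$ of the theorem, since then $b(\xi_t)=\log(r_\xi/\rho)$. Doubling gives the remaining values of $\rho$.

\section{Proof of Theorem \ref{theoremmain}}

We begin by showing that at any given time, few rays are deep in a cusp.

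\begin{lemma}
\label{lemmatail}
For every cusp rank $j$ and all $t,h\geq0$,
\[
\mu\{\eta : k(\eta_t)=j,\ b(\eta_t)>h\}\lesssim e^{-\Delta_jh}.
\]
\end{lemma}
\begin{proof}
Let $\xi$ range over the points of $P_j$ with $r_\xi\geq e^{h-t}$, and put $\rho_\xi=\sqrt{r_\xi e^{h-t}}\leq r_\xi$. By (H2), the balls $B(\xi,2e^{-h}\rho_\xi)$ cover the set in question. By (H1), the balls $B(\xi,\rho_\xi/2)$ are disjoint. Hence \eqref{scaling} bounds the measure of the set by
\[
\sum_\xi\mu(B(\xi,2e^{-h}\rho_\xi))\asymp e^{-\Delta_jh}\sum_\xi\mu(B(\xi,\rho_\xi/2))\leq e^{-\Delta_jh}.\qedhere
\]
\end{proof}

A ray that is not deep in a cusp at time $t$ has horoballs of size about $e^{-t}$ nearby.

\begin{lemma}
\label{lemmacover}
Given a cusp rank $j$ and $h\geq0$, there is $L\geq1$ with the following property. If $\eta\in\Lambda$, $t\geq0$ and $b(\eta_t)\leq h$, then some $\xi\in P_j$ satisfies
\[
L^{-1}\leq r_\xi e^t\leq L\quad\text{and}\quad\|\eta-\xi\|\leq Lr_\xi.
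\]
\end{lemma}
\begin{proof}
Fix distinct points $p,p'\in P_j$. By \eqref{cocompact}, there is $g\in G$ with $g(0)$ a bounded distance from $\eta_t$. So $\xi=g(p)$ and $\xi'=g(p')$ satisfy $\beta_\xi(\eta_t),\beta_{\xi'}(\eta_t)\geq-D$, where $D\geq0$ is independent of $\eta$ and $t$. We may assume that $r_\xi\leq r_{\xi'}$. By (H1) and (H2),
\[
2\sqrt{r_\xi r_{\xi'}}\leq\|\xi-\eta\|+\|\eta-\xi'\|\leq4\sqrt{r_{\xi'}e^{D-t}},
\]
so $r_\xi\leq4e^{D-t}$. By (H2) again, $r_\xi\geq e^{-D-t}$ and $\|\eta-\xi\|\leq2\sqrt{r_\xi e^{D-t}}\leq2e^Dr_\xi$. Take $L=4e^D$.
\end{proof}

The next statement is our substitute for the Khinchin-type theorem.

\begin{proposition}
\label{propositiondivergence}
Let $j$ be a cusp rank, and let $f:\N\to[0,\infty)$ be any function with $\sum_ne^{-\Delta_jf(n)}=\infty$. Then for $\mu$-almost every $\eta$, there are infinitely many $n\in\N$ such that
\begin{equation}
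\label{hit}
k(\eta_n)=j\quad\text{and}\quad b(\eta_n)>f(n).
\end{equation}
\end{proposition}
\begin{proof}
Otherwise there are $N\in\N$ and a Borel set $E\subset\Lambda$ with $\mu(E)>0$ such that \eqref{hit} fails for all $\eta\in E$ and $n\geq N$. By Lemma \ref{lemmatail} we can fix $h$ such that
\begin{equation}
\label{half}
\mu\{\eta\in E: b(\eta_t)\leq h\}\geq\mu(E)/2\quad\text{for all }t\geq0.
\end{equation}
Let $L$ be given by Lemma \ref{lemmacover}. In the rest of this proof, constants may depend on $L$ and $\mu(E)$. Put
\[
w_\xi=\inf_{\eta\in E}\|\eta-\xi\|,\qquad Q=\{\xi\in P_j:0<w_\xi\leq Lr_\xi\}.
\]

\emph{The holes are disjoint.} For distinct $\xi,\xi'\in Q$, the triangle inequality and (H1) give
\begin{equation}
\label{whitney}
w_\xi+w_{\xi'}=|w_\xi-w_{\xi'}|+2\min(w_\xi,w_{\xi'})\leq\|\xi-\xi'\|+2L\sqrt{r_\xi r_{\xi'}}\leq(L+1)\|\xi-\xi'\|.
\end{equation}
So the balls $B(\xi,w_\xi/(L+2))$, $\xi\in Q$, are disjoint. Summing a geometric series by means of \eqref{scaling}, we get
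\begin{equation}
\label{total}
\sum_{\xi\in Q}\ \sum_{n:\,e^{-n}\leq w_\xi}\mu(B(\xi,e^{-n}))\lesssim\sum_{\xi\in Q}\mu\Big(B\Big(\xi,\frac{w_\xi}{L+2}\Big)\Big)\leq1.
\end{equation}

\emph{Each time $n$ contributes its term of the series.} Fix $n\geq N$ such that $t:=n-f(n)-\log(3L)\geq0$, and let
\[
Q_n=\{\xi\in P_j: w_\xi\leq Lr_\xi,\ \ 3\leq r_\xi e^{n-f(n)}\leq3L^2\}.
\]
If $\xi\in Q_n$ and $\|\eta-\xi\|\leq e^{-n}$, then $\beta_\xi(\eta_n)>f(n)\geq0$ by (H3), so \eqref{hit} holds and $\eta\notin E$. Thus every $\xi\in Q_n$ satisfies $e^{-n}\leq w_\xi$, and in particular belongs to $Q$. By Lemma \ref{lemmacover}, the balls $B(\xi,Lr_\xi)$, $\xi\in Q_n$, cover the set in \eqref{half}. Hence by \eqref{scaling},
\[
\sum_{\xi\in Q_n}\mu(B(\xi,e^{-n}))\asymp e^{-\Delta_jf(n)}\sum_{\xi\in Q_n}\mu(B(\xi,Lr_\xi))\gtrsim e^{-\Delta_jf(n)}.
\]
By \eqref{total}, the sum of $e^{-\Delta_jf(n)}$ over all such $n$ is finite. The other $n\geq N$ have $f(n)>n-\log(3L)$, so they too contribute a finite sum. This contradicts the hypothesis.
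\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremmain}]
We treat both parts together. Let $(\sigma,\kappa)=(1,\kmax)$ in part (i) and $(\sigma,\kappa)=(-1,\kmin)$ in part (ii), and put
\[
a=\sigma(\kappa-\delta)>0,\qquad f(n)=\frac{\sigma\Psi(n)}{a},\qquad X_n(\eta)=\frac{\sigma(k(\eta_n)-\delta)}{a}\,b(\eta_n).
\]
In either part the series is $\sum_ne^{-\Delta_\kappa f(n)}$, and Theorem \ref{theoremglobal} reads
\begin{equation}
\label{density}
q_n(\eta)^\sigma\asymp\exp\big(a(X_n(\eta)-f(n))\big).
\end{equation}

Suppose that the series diverges. For each $M\in\N$, it still diverges when $f$ is replaced by $\max(f,0)+M$. Since $X_n(\eta)=b(\eta_n)$ whenever $k(\eta_n)=\kappa$, Proposition \ref{propositiondivergence} shows that almost surely $X_n>f(n)+M$ infinitely often. By \eqref{density}, $\limsup q_n^\sigma=\infty$ almost everywhere. Parts (b) and (d) of Lemma \ref{lemmadensity} now give $\HH^\psi(\mu)=0$ in (i) and $\PP^\psi(\mu)=\infty$ in (ii).

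Suppose that the series converges, so that $f(n)\to\infty$. If $X_n(\eta)>h\geq0$, then $j=k(\eta_n)$ is a cusp rank with $0<\sigma(j-\delta)\leq a$, and $b(\eta_n)>ah/|j-\delta|$. For each of the finitely many such $j$,
\[
\frac{\Delta_j}{|j-\delta|}=\frac{\delta}{|j-\delta|}-\sigma\geq\frac\delta a-\sigma=\frac{\Delta_\kappa}{a},
\]
so Lemma \ref{lemmatail} gives $\mu\{X_n>h\}\lesssim e^{-\Delta_\kappa h}$. Take $h=f(n)-M$, with $M\in\N$ fixed and $n$ large. By the Borel--Cantelli lemma, almost surely $X_n\leq f(n)-M$ for all large $n$. By \eqref{density}, $q_n^\sigma\to0$ almost everywhere. Parts (a) and (c) of Lemma \ref{lemmadensity} now give $\HH^\psi(\mu)=\infty$ in (i) and $\PP^\psi(\mu)=0$ in (ii).
\end{proof}

\section{Proofs of auxiliary facts}
\label{sectionauxiliary}

For completeness we include the standard arguments for the two lemmas of Section 2. In the first, the doubling property of $\mu$ allows us to assume nothing about $\psi$.

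\begin{proof}[Proof of Lemma \ref{lemmadensity}]
Since $\mu$ is doubling and $\psi$ is increasing, for each fixed $c>0$ we have
\[
q_n(\eta)\lesssim\frac{\mu(B(\eta,cr))}{\psi(r)}\lesssim q_{n+1}(\eta)\qquad(\eta\in\Lambda,\ e^{-n-1}\leq r\leq e^{-n}),
\]
with constants depending on $c$. Below, $\epsilon>0$ is arbitrary and $\mu$ is regarded as an outer measure.

(a) By Egorov's theorem, $q_n\to0$ uniformly on a set $F\subset\Lambda$ of positive measure. Every sufficiently small set $U$ meeting $F$ then satisfies $\mu(U)\leq\epsilon\psi(\diam U)$. So $\HH^\psi(A)\geq\mu(F)/\epsilon$ for every set $A$ of full measure.

(b) Let $A\subset\Lambda$ be the set where $\limsup q_n=\infty$. Each point of $A$ is the center of a ball $B$ of radius less than $\epsilon$ with $\psi(\diam 5B)\leq\epsilon\mu(B)$. The $5r$-covering lemma \cite[Theorem 2.1]{Mattila} selects disjoint balls $B_i$ among these such that the $5B_i$ cover $A$. Then $\sum_i\psi(\diam5B_i)\leq\epsilon$, so $\HH^\psi(A)=0$.

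(c) By Egorov's theorem, almost all of $\Lambda$ is a countable union of sets $F$ on which $q_n\to\infty$ uniformly. Every sufficiently small ball $B$ centered in $F$ satisfies $\psi(\diam B)\leq\epsilon\mu(B)$, so $\widetilde\PP^\psi(F)=0$.

(d) In any countable cover of a set of full measure, some member contains a set $F\subset\Lambda$ with $\mu(F)>0$ on which $\liminf q_n=0$. Each point of $F$ is the center of a ball $B$ of radius less than $\epsilon$ with $\mu(5B)\leq\epsilon\psi(\diam B)$. Selecting disjoint balls $B_i$ as in (b) gives $\sum_i\psi(\diam B_i)\geq\mu(F)/\epsilon$, so $\widetilde\PP^\psi(F)=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmahoroballs}]
The horoball $H_\xi$ is the Euclidean ball of radius $R=r_\xi/(1+r_\xi)$ about $(1-R)\xi$. With $R'$ defined likewise, the disjointness of $H_\xi$ and $H_{\xi'}$ says that
\[
(R-R')^2+(1-R)(1-R')\|\xi-\xi'\|^2\geq(R+R')^2,
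\]
which is (H1). Next, the Poisson kernel formula for Busemann functions gives $e^{\beta_\xi(x)}=r_\xi(1-\|x\|^2)/\|x-\xi\|^2$. At $x=\eta_t$ this becomes
\[
r_\xi e^{-\beta_\xi(\eta_t)}=(1-u)e^{-t}+ue^t,\qquad u=\tfrac14\|\eta-\xi\|^2\in[0,1].
\]
The right side is at least $\max(e^{-t},ue^t)$, which gives (H2). It is at most $e^{-t}+ue^t$, which gives (H3).
\end{proof}

\end{document}
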